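# Matrix-valued little $q$-Jacobi and Askey–Wilson polynomials of every size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldenhoven, Koelink and de los Ríos constructed $2\times2$ little $q$-Jacobi polynomials. We extend their family to every size $N$, and to the four-parameter Askey–Wilson level. We give the weight, a symmetric second-order $q$-difference operator, the orthogonal polynomials, their norms, the three-term recurrence and a Rodrigues formula. We determine exactly which of the weights are equivalent and which are irreducible. When $6\mid N$, this gives irreducible families with $N^2/6+1$ essential real parameters besides the scalar ones. In the little $q$-Jacobi case we also prove a converse: our weights are the only irreducible ones with a symmetric $q$-hypergeometric operator whose outer coefficients have nonzero scalar product.

## 1. Introduction

Fix $0<q<1$. Vectors are rows. A *weight* is an integrable, positive definite matrix function $W$, and $\langle P,Q\rangle=\int PWQ^*$. The weights $W$ and $CWC^*$, with $C$ constant and invertible, are *equivalent*. A weight is *irreducible* if it is not equivalent to a direct sum of smaller weights. An operator $D$ on polynomials is *symmetric* if $\langle Df,g\rangle=\langle f,Dg\rangle$.

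### Previous results

Aldenhoven, Koelink and de los Ríos [1] studied the weight
$$
W(q^t)=a^t\frac{(bq;q)_t}{(q;q)_t}A^tA^{*t},\qquad A=\begin{pmatrix}q&-v(1-q)\\0&1\end{pmatrix}. \tag{1}
$$
They found a symmetric second-order $q$-difference operator for it, together with the orthogonal polynomials, norms, recurrence and a Rodrigues formula. They suggested generalizing to higher dimensions. The closest other results that I know are the following.

- Aldenhoven, Koelink and Román [2] obtained polynomials of arbitrary size with Askey–Wilson type operators. These are analogues of the Chebyshev polynomials and have no continuous parameter except $q$.
- The nonsymmetric Askey–Wilson polynomials give $2\times2$ weights with four parameters [10]. These weights are similar to diagonal ones [8].
- Bono Parisi [4, 5] found the orthogonal polynomials of $(I+Bx)\operatorname{diag}(w_1,\dots,w_N)(I+Bx)^*$. Here the scalar weights are arbitrary, so they may be $q$-weights, and $B$ belongs to an $(N-1)$-parameter family with $B^2=0$. He deduced matrix versions of the classical continuous and discrete families.
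- For differential operators there are families of arbitrary size [7], and a classification under an additional hypothesis [6].

### What is new

1. Theorems 2 and 4 extend the results of [1] listed above to every size, and to the Askey–Wilson case.
2. Theorem 5 solves the equivalence and irreducibility problems for these weights. The number of essential parameters can grow quadratically in $N$.
3. Theorem 6 is a Bochner-type converse in every size. It assumes nothing about the form of the weight.

Proposition 7 shows that for every $N\ge3$ we obtain weights that are not equivalent to any weight of [4, 5].

The idea of decoupling the operator by a triangular factor of the weight comes from [1, 2]. The description of the scalar operators in a Newton basis is as in Verde-Star [12]. The main step here is to replace the scalar $\theta_j$ in formula (4) below by a block bidiagonal matrix.

## 2. The scalar data

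We treat two cases together. In each we specify weights $w_j$, operators $\mathcal L_j,\mathcal M_j$, and numbers $x_k,\theta_k,\lambda_k,g_k$.

**Case (J).** Let $0\le\alpha<q^{-1}$ and $\gamma<\alpha$, and write $\int f=\sum_{t\ge0}q^tf(q^t)$. Put
$$
w_0(q^t)=\frac{\prod_{s=0}^{t-1}(\alpha-\gamma q^s)}{(q;q)_t},\qquad w_j=x^{2j}w_0,
$$
$$
x_k=0,\qquad \theta_k=q^{-k}+\alpha q^k,\qquad \lambda_k=-q^{-k}-\gamma q^k,\qquad g_k=1,
$$
$$
\mathcal L_jf=q^{-j}(x^{-1}-1)f(x/q)-\theta_jx^{-1}f(x)+q^j(\alpha x^{-1}-\gamma)f(qx),\qquad \mathcal M_jf=f .
$$
For $(\alpha,\gamma)=(a,abq)$, the weight $w_j$ is the little $q$-Jacobi weight with parameters $(aq^{2j},b)$. The boundary case $\alpha=0$ is the $q$-Bessel case. The scalar facts quoted below extend to it by dominated convergence.

**Case (AW).** Let $0<a,b<1$. Let $c,d$ be real or complex conjugate, with $|c|,|d|<1$. Write $x=z+z^{-1}$, $f[z]=f(x)$ and $\int f=\int_{-2}^2f\,dx$. The Askey–Wilson weight and operator are
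$$
w(x;a,b,c,d)=\frac{(z^2,z^{-2};q)_\infty}{2\pi\sqrt{4-x^2}\;(az,a/z,bz,b/z,cz,c/z,dz,d/z;q)_\infty},
$$
$$
\mathcal A_{a,b,c,d}f=\Omega(z)\big(f[qz]-f[z]\big)+\Omega(z^{-1})\big(f[z/q]-f[z]\big)+(1+abcd/q)f,
$$
where $\Omega(z)=\frac{(1-az)(1-bz)(1-cz)(1-dz)}{(1-z^2)(1-qz^2)}$. Put $w_j=w(x;aq^j,bq^j,c,d)$ and
$$
x_k=aq^k+\frac1{aq^k},\quad \theta_k=q^{-k}+abq^{k-1},\quad \lambda_k=q^{-k}+abcdq^{k-1},\quad g_k=\frac{(1-acq^{k-1})(1-adq^{k-1})}{aq^{k-1}},
$$
$$
\mathcal L_j=q^{-j}\mathcal A_{aq^j,bq^j,c,d},\qquad \mathcal M_j=\frac{1}{aq^{j-1}}\mathcal A_{aq^j,aq^{j-1},c,d}-c-d .
$$

In both cases the $\theta_k$ are distinct and the $\lambda_k$ are distinct. Moreover $w_j=\rho_jw_0$, where $\rho_j$ is a real polynomial of degree $2j$ with positive leading coefficient.

For $m\ge j$, let $p_{m,j}$ be the monic orthogonal polynomial of degree $m-j$ for $w_j$, and let $h_{m,j}$ be its squared norm. By [9, §§14.1, 14.12], we have $\mathcal L_jp_{m,j}=\lambda_mp_{m,j}$ and
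$$
h_{m,j}=\frac{q^{m^2-j^2}(q;q)_{m-j}\,(\gamma q^{2m+1};q)_\infty}{(\gamma q^{m+j};q)_{m-j}\,(\alpha q^{m+j+1};q)_\infty}\prod_{s=0}^{m-j-1}(\alpha-\gamma q^s)\qquad\text{in (J)},
$$
$$
h_{m,j}=\frac{(abcdq^{2m};q)_\infty}{(abcdq^{m+j-1};q)_{m-j}\,(q^{m-j+1},abq^{m+j},cdq^{m-j},acq^m,adq^m,bcq^m,bdq^m;q)_\infty}\qquad\text{in (AW)}.
$$

Let $\phi_k=\prod_{s=0}^{k-1}(x-x_s)$.

**Lemma 1.** *For $k\ge j$ and $m\ge j$,*
$$
\mathcal L_j\frac{\phi_k}{\phi_j}=\lambda_k\frac{\phi_k}{\phi_j}+g_k(\theta_k-\theta_j)\frac{\phi_{k-1}}{\phi_j}, \tag{2}
$$
$$
\mathcal M_j\frac{\phi_k}{\phi_j}=g_k\frac{\phi_{k-1}}{\phi_{j-1}}\qquad(j\ge1), \tag{3}
$$
$$
\phi_j\,p_{m,j}=\sum_{k=0}^m\phi_k\prod_{s=k+1}^m\frac{g_s(\theta_s-\theta_j)}{\lambda_m-\lambda_{s-1}} . \tag{4}
$$
*The last term of (2) is omitted when $k=j$. The terms of (4) with $k<j$ vanish.*

*Proof.* The bidiagonal operator defined by the right side of (2) has a unique monic eigenpolynomial for the eigenvalue $\lambda_m$. It equals the right side of (4) divided by $\phi_j$. Since the $p_{m,j}$ form an eigenbasis of $\mathcal L_j$, formulas (2) and (4) are equivalent.

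In case (J), formulas (2) and (3) are immediate.

In case (AW), $p_{m,j}$ is a multiple of
$$
{}_4\phi_3\big(q^{j-m},\,abcdq^{m+j-1},\,aq^jz,\,aq^j/z;\ abq^{2j},\,acq^j,\,adq^j;\ q,q\big),
$$
and $(aq^jz,aq^j/z;q)_{k-j}=(\phi_k/\phi_j)\prod_{s=j}^{k-1}(-aq^s)$. So the coefficient of $\phi_{k-1}/\phi_j$, divided by that of $\phi_k/\phi_j$, is
$$
\frac{(1-q^{k-j})(1-abq^{k+j-1})(1-acq^{k-1})(1-adq^{k-1})}{-aq^k(1-q^{k-1-m})(1-abcdq^{m+k-2})}=\frac{g_k(\theta_k-\theta_j)}{\lambda_m-\lambda_{k-1}} .
$$
This proves (4) and (2).

Now apply the case $j=0$ of (2) to the parameters $(aq^j,aq^{j-1},c,d)$. After dividing by $aq^{j-1}$ and subtracting $c+d$, it reads
$$
\mathcal M_j\frac{\phi_k}{\phi_j}=g_k\frac{\phi_k}{\phi_j}+g_k(x_{k-1}-x_{j-1})\frac{\phi_{k-1}}{\phi_j}=g_k(x-x_{j-1})\frac{\phi_{k-1}}{\phi_j}.
$$
This is (3). ∎

## 3. The results

### The weight and the operator

Choose integers $N_0,\dots,N_\ell\ge1$ with sum $N$. Write $H=\mathbb C^N=H_0\oplus\dots\oplus H_\ell$ with $\dim H_j=N_j$, and let $H_{\le m}$ and $H_{\ge m}$ denote the partial sums.

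Choose **arbitrary** complex $N_j\times N_{j-1}$ matrices $K_j$, for $1\le j\le\ell$. Let $K$ be the block matrix with $K_j$ in position $(j,j-1)$ and zeros elsewhere. Put
$$
\Theta=\operatorname{diag}(\theta_jI_{N_j}),\qquad \Phi=\operatorname{diag}(\phi_jI_{N_j}),\qquad V=\Theta-K .
$$
Define block lower unitriangular matrices $T$ and $S$ by
$$
T_{ij}=\frac{K_iK_{i-1}\cdots K_{j+1}}{\prod_{s=j+1}^{i}(\theta_s-\theta_j)},\qquad S_{ij}=\frac{K_iK_{i-1}\cdots K_{j+1}}{\prod_{s=j}^{i-1}(\theta_s-\theta_i)}\qquad(i>j). \tag{5}
$$
Comparing entries gives $VT=T\Theta$ and $SV=\Theta S$. Hence the unitriangular matrix $ST$ commutes with $\Theta$, so $S=T^{-1}$.

The matrix $L=\Phi T\Phi^{-1}$ is a unitriangular polynomial matrix, so its inverse is polynomial too. Define
$$
W_K=L\,\operatorname{diag}(w_jI_{N_j})\,L^*,\qquad (D_Kf)_r=\mathcal L_rf_r+(\mathcal M_{r+1}f_{r+1})K_{r+1}. \tag{6}
$$
Here $f=(f_0,\dots,f_\ell)\in H[x]$, and the last term is absent for $r=\ell$. Thus $D_K$ is a second-order $q$-difference operator. It acts on matrices row by row.

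In case (J), put $A=\operatorname{diag}(q^jI_{N_j})$. Then (6) becomes
$$
\begin{aligned}
W_K(q^t)&=w_0(q^t)\,A^tTT^*A^t,\\
D_Kf&=f(x/q)(x^{-1}-1)A^{-1}+f(x)\big(K-x^{-1}(A^{-1}+\alpha A)\big)+f(qx)(\alpha x^{-1}-\gamma)A .
\end{aligned} \tag{7}
$$
Take $(\alpha,\gamma)=(a,abq)$, $\ell=1$, $N_0=N_1=1$ and $K_1=v(1-q)(q^{-1}-a)$. Conjugating by $T^{-1}$ and swapping the two coordinates turns (7) into the weight (1) and the operator of [1].

### The orthogonal polynomials

For $y\in H_{\le m}$, define the terminating matrix basic hypergeometric series
$$
\Psi_m(y)=\sum_{k=0}^m\phi_k(x)\;y\left(\prod_{s=k+1}^m\frac{g_s(\theta_s-V)}{\lambda_m-\lambda_{s-1}}\right)\Phi(x)^{-1}. \tag{8}
$$
Let $G_m$ be the positive definite matrix on $H_{\le m}$ with blocks
$$
(G_m)_{rs}=\sum_{j\le\min(r,s)}h_{m,j}\,T_{rj}T_{sj}^* .
$$
Factor it uniquely as $G_m=Y_m^{-1}\operatorname{diag}(\Delta_{m,i})_i\,(Y_m^*)^{-1}$, with $Y_m$ block upper unitriangular, and let $Y_{m,i}$ be the $i$-th block row of $Y_m$. Explicitly, with $G=G_m$,
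$$
Y_{m,i}=\big(0,\dots,0,\;I,\;-G_{i,>i}\,(G_{>i,>i})^{-1}\big),\qquad \Delta_{m,i}=G_{ii}-G_{i,>i}\,(G_{>i,>i})^{-1}G_{>i,i}.
$$
All these matrices have size at most $N$, whatever $m$ is.

**Theorem 2.** *In both cases, and for every $K$, the operator $D_K$ is symmetric for $W_K$. Let $P_n$ be the $N\times N$ matrix with block rows*
$$
P_{n,i}=\Psi_{n+i}(Y_{n+i,i}),\qquad 0\le i\le\ell .
$$
*Then $P_n$ is a polynomial of degree $n$ with unitriangular leading coefficient, and*
$$
\langle P_n,P_{n'}\rangle=\delta_{nn'}\operatorname{diag}(\Delta_{n+i,i})_i,\qquad D_KP_n=\operatorname{diag}(\lambda_{n+i}I_{N_i})_i\,P_n .
$$
*The three-term recurrence is as follows. With $m=n+i$ and $m'=n'+i'$,*
$$
xP_{n,i}=\sum_{|n'-n|\le1,\ |m'-m|\le1}Y_{m,i}\,J_{m,m'}\,Y_{m',i'}^*\,\Delta_{m',i'}^{-1}\,P_{n',i'} .
$$
*Here $J_{m,m+1}=G_{m+1}$, $J_{m,m}=\beta_m(V)G_m$ and $J_{m,m-1}=G_m$, matrices are padded with zeros where needed, and*
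$$
\beta_m(\theta)=x_m+\frac{g_m(\theta_m-\theta)}{\lambda_m-\lambda_{m-1}}-\frac{g_{m+1}(\theta_{m+1}-\theta)}{\lambda_{m+1}-\lambda_m},
$$
*with the middle term omitted for $m=0$.*

When all $N_j=1$, no matrix inversion is needed. Suppose that $K_j>0$, and put
$$
\kappa_j=K_1\cdots K_j,\qquad \sigma_j=\frac{\kappa_j}{\prod_{s<j}(\theta_s-\theta_j)} .
$$
For subsets $\mathcal I\subseteq\{0,\dots,\min(m,\ell)\}$ put
$$
\nu_m(\mathcal I)=\prod_{j\in \mathcal I}\frac{\sigma_j^2}{h_{m,j}}\prod_{j<j'\text{ in }\mathcal I}(\theta_j-\theta_{j'})^2,\qquad \tau_{m,i}=\sum_{|\mathcal I|=i}\nu_m(\mathcal I).
$$

**Corollary 3.** *In this situation, with $m=n+i$, we have $\Delta_{m,i}=\kappa_i^2\,\tau_{m,i}/\tau_{m,i+1}$. Also $(P_nL)_{ij}=0$ for $j>m$, and for $j\le m$,*
$$
(P_nL)_{ij}=\frac{\kappa_i\sigma_j}{h_{m,j}\,\tau_{m,i+1}}\Big(\sum_{|\mathcal I|=i}\nu_m(\mathcal I)\prod_{s\in \mathcal I}(\theta_s-\theta_j)\Big)\,p_{m,j}(x).
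$$

### The Rodrigues formula

In case (J) put
$$
\partial f=\frac{f(x)-f(qx)}{(1-q)x},\qquad \nabla u=\frac{u(x)-u(x/q)}{(1-q)x},
$$
where weights are taken to vanish at $q^{-1}$. In case (AW) put
$$
\partial f=\frac{f[q^{1/2}z]-f[q^{-1/2}z]}{(q^{1/2}-q^{-1/2})(z-z^{-1})},\qquad \nabla=-\partial,
$$
where weights are continued meromorphically in $z$ using $\sqrt{4-x^2}=(z-z^{-1})/\sqrt{-1}$.

Let $[k]$ be the leading coefficient of $\partial x^k$, and let $[k]!=[1]\cdots[k]$. A superscript $(n)$ denotes the parameter shift
$$
(\alpha,\gamma,K)\mapsto(q^n\alpha,\,q^{2n}\gamma,\,q^nK)\ \text{ in (J)},\qquad (a,b,c,d,K)\mapsto q^{n/2}(a,b,c,d,K)\ \text{ in (AW)}.
$$

**Theorem 4.** *Define matrices $Z_{n,i}$, with $N_i$ rows lying in $H_{\le i}$, by*
$$
\big(Z_{n,i}\,G^{(n)}_i\big)_r=\frac{[i-r]!}{[n+i-r]!}\,\big(Y_{n+i,i}\,G_{n+i}\big)_r\qquad(0\le r\le i).
$$
*Let $R_n$ have block rows $R_{n,i}=\Psi_i^{(n)}(Z_{n,i})$. Then $\deg R_n\le\ell$ for all $n$, and*
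$$
P_n=\nabla^n\big(R_n\,W_K^{(n)}\big)\,W_K^{-1}.
$$

### Equivalence and classification

**Theorem 5.** *Fix the scalar parameters, in either case. Then $W_{K'}=CW_KC^*$ if and only if the block sizes agree, $C$ is block diagonal and unitary, and $K'=CKC^{-1}$. The weight $W_K$ is irreducible if and only if every block diagonal unitary matrix commuting with $K$ is scalar. In particular:*

*(a) If all $N_j=1$, the weights with $K_1,\dots,K_{N-1}>0$ are irreducible and pairwise inequivalent.*

*(b) If $N=6r$ and the block sizes are $(r,2r,2r,r)$, the equivalence classes of irreducible weights $W_K$ form a nonempty manifold of real dimension $N^2/6+1$.*

**Theorem 6.** *Let $W$ be any irreducible $N\times N$ weight on $\{q^t:t\ge0\}$. Let*
$$
Df=f(x/q)F_{-1}(x)+f(x)F_0(x)+f(qx)F_1(x),
$$
*where each $F_s$ is a matrix polynomial of degree at most one in $x^{-1}$. Suppose that $D$ maps polynomials to polynomials, that $D$ is symmetric for $W$, and that*
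$$
F_1(q^{t-1})F_{-1}(q^t)\ \text{ is a nonzero scalar matrix for every } t\ge1. \tag{9}
$$
*Then there are data $(\alpha,\gamma,K)$ of case (J), an invertible matrix $C$, and real numbers $c_1\ne0$ and $c_0$ such that*
$$
CWC^*=W_K,\qquad D_Kf=c_1\,D(fC)\,C^{-1}+c_0f .
$$
*The weight $W$ determines $\alpha$ and $\gamma$, and it determines $K$ up to block diagonal unitary conjugation.*

The degree condition says that $Df=\lambda f$ is a matrix $q$-hypergeometric equation in the sense of [1, §4]. Condition (9) is the one on which the construction in [1, Lemma 5.1] rests, following [3]. The operators (7) satisfy all the hypotheses, so Theorems 2, 5 and 6 classify this class completely. For $N=2$ it consists of the weights (1) with $v\neq0$ and their $q$-Bessel limits. We make no classification claim outside this class.

## 4. Proofs of Theorem 2 and Corollary 3

**Decoupling.** The map $f\mapsto f\Phi$ identifies $H[x]$ with the span of the vectors $\phi_ky$, where $k\ge0$ and $y\in H_{\le k}$. For $y\in H_r$ with $r\le k$, formulas (2) and (3) show that $D_K$ becomes
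$$
\phi_ky\ \longmapsto\ \lambda_k\phi_ky+g_k\phi_{k-1}\,y(\theta_k-V).
$$
Right multiplication by $T$ preserves each $H_{\le k}$ and replaces $V$ by $\Theta$ in this formula. Since $f\Phi T=fL\Phi$, formula (2) gives
$$
\big((D_Kf)L\big)_j=\mathcal L_j\big((fL)_j\big). \tag{10}
$$
Also $\langle f,g\rangle=\sum_j\int(fL)_j(gL)_j^*\,w_j$. Each $\mathcal L_j$ is symmetric for $w_j$, so $D_K$ is symmetric for $W_K$.

**Eigenspaces.** From (8), $VT=T\Theta$ and (4) we get
$$
\big(\Psi_m(y)L\big)_j=(yT)_j\,p_{m,j}\quad(j\le m),\qquad \big(\Psi_m(y)L\big)_j=0\quad(j>m). \tag{11}
$$
The map $f\mapsto fL$ is a bijection of $H[x]$. Hence $\Psi_m(y)$ is a polynomial, and $H[x]=\bigoplus_m\Psi_m(H_{\le m})$. By (10), the $m$-th summand is the $\lambda_m$-eigenspace of $D_K$. By (11),
$$
\langle\Psi_m(y),\Psi_{m'}(y')\rangle=\delta_{mm'}\,y\,G_m\,y'^*. \tag{12}
$$

**Degrees.** Two bounds follow from (8).

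(i) The $r$-th component of $\Psi_m(y)$ has degree at most $m-r$, and its coefficient of $x^{m-r}$ is $y_r$.

(ii) If $y\in H_{\ge i}$, then $\deg\Psi_m(y)\le m-i$.

For both, note that the $k$-th term of (8) contributes a constant multiple of $\phi_k/\phi_r$, of degree $k-r$, to component $r$. This gives (i). For (ii), each factor $\theta_s-V$ maps $H_{\ge p}$ into $H_{\ge p-1}$. So the $k$-th term contributes to component $r$ only if $r\ge i-(m-k)$, that is, only if $k-r\le m-i$.

The rows of $Y_{n+i,i}$ lie in $H_{\ge i}$, so (ii) gives $\deg P_n\le n$. By (i), the coefficient of $x^n$ in block $(i,r)$ of $P_n$ is $0$ for $r>i$ and $I$ for $r=i$.

The orthogonality relations follow from (12) and $Y_{m,i}G_mY_{m,i'}^*=\delta_{ii'}\Delta_{m,i}$. The eigenvalue equation holds because the rows of $P_{n,i}$ lie in the $\lambda_{n+i}$-eigenspace.

**Recurrence.** Use $x\phi_k=\phi_{k+1}+x_k\phi_k$ in (4) and compare coefficients of $\phi_m$. This identifies the scalar recurrence as
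$$
xp_{m,j}=p_{m+1,j}+\beta_m(\theta_j)\,p_{m,j}+\frac{h_{m,j}}{h_{m-1,j}}\,p_{m-1,j},
$$
with the last term absent for $m=j$. By (11), $\langle x\Psi_m(y),\Psi_{m'}(y')\rangle$ equals $yJ_{m,m'}y'^*$ if $|m-m'|\le1$, and vanishes otherwise. Now expand $xP_{n,i}$ in the orthogonal basis $(P_{n',i'})$. Only $|n-n'|\le1$ occurs, by degree and orthogonality. This proves Theorem 2. ∎

**Proof of Corollary 3.** Let $(\cdot,\cdot)$ be the inner product of the measure with masses $\sigma_j^2/h_{m,j}$ at the points $\theta_j$, for $j\le\min(m,\ell)$. Let $\pi_i$ be its orthogonal polynomial of degree $i$ with leading coefficient $(-1)^i$. Put $\varepsilon_r(\theta)=\prod_{s<r}(\theta_s-\theta)$. By (5), $S_{jr}=\sigma_j\varepsilon_r(\theta_j)/\kappa_r$ for all $j,r$.

Define $u^i\in H_{\le m}$ by
$$
u^i_j=\frac{\kappa_i\,\sigma_j\,\pi_i(\theta_j)}{h_{m,j}\,(\pi_i,\pi_i)} .
$$
Then $(u^iS)_r=\dfrac{\kappa_i\,(\pi_i,\varepsilon_r)}{\kappa_r\,(\pi_i,\pi_i)}$, which is $0$ for $r<i$ and $1$ for $r=i$. Moreover
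$$
(u^iS)\,G_m\,(u^{i'}S)^*=\sum_jh_{m,j}\,u^i_ju^{i'}_j=\delta_{ii'}\frac{\kappa_i^2}{(\pi_i,\pi_i)} .
$$
By uniqueness of the factorization of $G_m$, we get $Y_{m,i}T=u^i$ and $\Delta_{m,i}=\kappa_i^2/(\pi_i,\pi_i)$. Heine's formulas [11, §2.2] state that
$$
\pi_i(\theta)=\frac1{\tau_{m,i}}\sum_{|\mathcal I|=i}\nu_m(\mathcal I)\prod_{s\in \mathcal I}(\theta_s-\theta),\qquad (\pi_i,\pi_i)=\frac{\tau_{m,i+1}}{\tau_{m,i}} .
$$
Substituting these into (11) finishes the proof. ∎

## 5. Proof of Theorem 4

We use the classical shift relations [9, §§14.1, 14.12]:

- $\partial p_{m,j}$ is a multiple of $p^{(1)}_{m-1,j}$ for $m>j$.
- If $u$ is a polynomial times $w_0^{(1)}$, then $\nabla u$ is a polynomial times $w_0$.

For such $u$ and any polynomial $f$,
$$
\int u\,\partial f=\int(\nabla u)\,f. \tag{13}
$$
In case (J) this is summation by parts, which is justified because $\sum_t|u(q^t)|<\infty$. In case (AW), $u[z]$ is holomorphic on $q^{1/2}\le|z|\le q^{-1/2}$ and odd under $z\mapsto z^{-1}$. So (13) follows by writing both sides as integrals over the unit circle and shifting the contour.

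The first shift relation and $\lambda^{(1)}_{m-1}=q\lambda_m$ give $\partial\mathcal L_j=q^{-1}\mathcal L_j^{(1)}\partial$. In case (AW), the same relation for the parameters $(aq^j,aq^{j-1},c,d)$ gives $\partial\mathcal M_j=q^{-1/2}\mathcal M_j^{(1)}\partial$. By the choice of $K^{(1)}$, in both cases
$$
\partial D_K=q^{-1}D_K^{(1)}\partial .
$$
So for $m\ge n$, the operator $\partial^n$ maps the $\lambda_m$-eigenspace of $D_K$ into the $\lambda^{(n)}_{m-n}$-eigenspace of $D_K^{(n)}$. Reading off coefficients with (i), we obtain
$$
\partial^n\Psi_m(y)=\Psi^{(n)}_{m-n}(\tilde y),\qquad \tilde y_r=\frac{[m-r]!}{[m-n-r]!}\,y_r\quad(r\le m-n).
$$
For $m<n$ we have $\partial^n\Psi_m(y)=0$ by (i).

We claim that $\langle R_{n,i},\partial^nf\rangle^{(n)}=\langle P_{n,i},f\rangle$ for all $f\in H[x]$. It suffices to take $f=\Psi_m(y)$. By (12), both sides vanish unless $m=n+i$. For $m=n+i$ the left side is
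$$
Z_{n,i}\,G_i^{(n)}\,\tilde y^*=\sum_{r\le i}(Y_{m,i}G_m)_r\,y_r^*=Y_{m,i}\,G_m\,y^*,
$$
because $(Y_{m,i}G_m)_r=0$ for $r>i$. This is the right side.

Apply (13) $n$ times. It shows that $\nabla^n(R_nW_K^{(n)})$ and $P_nW_K$ have the same integral against every polynomial. Both are polynomial matrices times $w_0$, so they are equal. The bound $\deg R_n\le\ell$ follows from (i). ∎

## 6. Proof of Theorem 5

**Equivalence.** Suppose $W_{K'}=CW_KC^*$. Put $U=L'^{-1}CL$, a polynomial matrix with polynomial inverse. Let $\rho=\operatorname{diag}(\rho_jI_{N_j})$ and $\rho'=\operatorname{diag}(\rho_jI_{N'_j})$. The polynomial identity $U\rho U^*=\rho'$ holds at infinitely many real points, and so for all real $x$. Its diagonal blocks read
$$
\sum_j\rho_j\,U_{ij}U_{ij}^*=\rho_iI .
$$
As $x\to+\infty$, each $\rho_j$ is positive and of order $x^{2j}$. Therefore $U_{ij}=O(x^{i-j})$. So $U$ is block lower triangular with constant diagonal blocks.

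The same holds for $U^{-1}$. Hence the diagonal blocks are invertible and the block sizes agree. The matrix $U\rho=\rho\,(U^*)^{-1}$ is now both block lower and block upper triangular. Thus $U$ is block diagonal, constant and unitary.

Next, $C=L'UL^{-1}=\Phi(T'UT^{-1})\Phi^{-1}$. For $i>j$, its block $(i,j)$ is a constant matrix times the nonconstant polynomial $\phi_i/\phi_j$. Since $C$ is constant, these blocks vanish. So $C=U$ and $T'U=UT$, and the first subdiagonal gives $K'U=UK$. The converse is clear from (5) and (6).

**Irreducibility.** If $CW_KC^*$ is a nontrivial direct sum, then $E=C^{-1}\operatorname{diag}(I,-I)C$ is nonscalar and satisfies $EW_KE^*=W_K$. By the above, $E$ is a block diagonal unitary commuting with $K$. Conversely, such a unitary commutes with $W_K$. If it is nonscalar, its eigenspaces split $W_K$. Statement (a) is now immediate.

**Statement (b).** Irreducibility says that only scalar block diagonal matrices commute with both $K$ and $K^*$. This is a maximal rank condition on a linear system, so it is open.

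It holds for the following $K$. Let $K_2$ be diagonal with distinct positive entries, let $K_1$ have rank $r$ and positive entries, and let $K_3$ have rank $r$. Suppose $U_jK_j=K_jU_{j-1}$ with all $U_j$ unitary. Then $U_1$ commutes with $K_2^*K_2$, so it is diagonal. It also commutes with $K_1K_1^*$, which has no zero entries, so it is scalar. The rank conditions force $U_0,U_2,U_3$ to be the same scalar.

Thus the compact group $\big(\prod_jU(N_j)\big)/U(1)$, of dimension $10r^2-1$, acts freely on a nonempty open set of real dimension $16r^2$. The quotient is a manifold of dimension $6r^2+1=N^2/6+1$. ∎

**Proposition 7.** *For $N\ge3$, no weight in Theorem 5(a) is equivalent to a weight $(I+Bx)\operatorname{diag}(\tilde w_1,\dots,\tilde w_N)(I+Bx)^*$ of [4, 5], whatever the scalar weights $\tilde w_i$ are.*

*Proof.* In [4, 5] the second row of $B$ is zero. So for each of those weights $W$ there is a constant vector $u\ne0$ such that $uW/(uWu^*)$ is a polynomial of degree at most one. This property is invariant under equivalence.

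Suppose $W_K$ has it. Put $f=uL$ and $\eta=f\rho/(f\rho f^*)$. Then $uW_K/(uW_Ku^*)=\eta L^*$, so $\eta$ is a polynomial. For large real $x$ we have $0\le\bar f_j\eta_j\le1$. Hence if $f_j\neq0$, then $f_j$ and $\eta_j$ are nonzero constants, and $\rho_j$ is proportional to $f\rho f^*$.

The $\rho_j$ have distinct degrees, so this happens for exactly one $j$. Thus $u$ is a multiple of row $j$ of $L^{-1}$. That row has the entry $S_{j0}\phi_j$ with $S_{j0}\ne0$, and $u$ is constant, so $j=0$. But then $\eta L^*$ is a multiple of row $0$ of $L^*$, which has degree $N-1\ge2$. ∎

## 7. Proof of Theorem 6

After an equivalence we may assume $W(1)=I$. Put $\omega_t=q^tW(q^t)$, so that $\sum_t\|\omega_t\|<\infty$.

**Step 1: the symmetry equations.** The functions $xF_s(x)$ are bounded on the lattice. So both sides of
$$
\langle D(xf),xg\rangle=\langle xf,D(xg)\rangle
$$
are continuous in $f$ and $g$ for the supremum norm on the compact set $\{0\}\cup\{q^t:t\ge-1\}$. By the Weierstrass theorem, the identity extends to functions $f,g$ that are each supported at one point $q^t$. This gives
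$$
F_{-1}(1)=0,\qquad F_0(q^t)\,\omega_t=\omega_tF_0(q^t)^*,\qquad F_1(q^t)\,\omega_t=\omega_{t+1}F_{-1}(q^{t+1})^*\qquad(t\ge0). \tag{14}
$$
Now apply symmetry to constant polynomials. By (14) the partial sums telescope, and we obtain
$$
F_1(q^t)\,\omega_t-\omega_tF_1(q^t)^*\longrightarrow0. \tag{15}
$$

**Step 2: the shape of $D$ and $W$.** By (14) and (9), $F_{-1}=(x^{-1}-1)A^{-1}$ for some invertible $A$. Then (9) gives $F_1=(\alpha x^{-1}-\gamma)A$ for some scalars $\alpha,\gamma$. Since $D$ maps constants to polynomials, $F_0=K-x^{-1}\vartheta(A)$ for some constant matrix $K$, where
$$
\vartheta(\mu)=\mu^{-1}+\alpha\mu .
$$
The last equation in (14) becomes
$$
W(q^{t+1})=\frac{\alpha-\gamma q^t}{1-q^{t+1}}\,A\,W(q^t)\,A^* .
$$
Positivity forces $\alpha-\gamma q^t>0$ for all $t\ge0$. So $\alpha$ and $\gamma$ are real, $\alpha\ge0$ and $\gamma<\alpha$. Moreover $W(q^t)=w_0(q^t)A^tA^{*t}$, with $w_0$ given by the formula of case (J).

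If $\alpha>0$, then $w_0(q^t)/\alpha^t$ has a positive limit. So summability of $\omega_t$, tested on eigenvectors of $A$, gives $\alpha q|\mu|^2<1$ for each eigenvalue $\mu$. Hence
$$
\alpha q\,|\mu\nu|<1\quad\text{for all eigenvalues }\mu,\nu\text{ of }A. \tag{16}
$$
Similarly, (15) gives
$$
\alpha^tA^t(A-A^*)A^{*t}\longrightarrow0. \tag{17}
$$
Both statements hold trivially if $\alpha=0$.

**Step 3: a commutation relation.** By (14), the matrix $X_t=A^{-t}KA^t-q^{-t}\vartheta(A)$ is Hermitian for every $t\ge0$. Hence so is
$$
X_t-qX_{t+1}=A^{-t}EA^t,\qquad E=K-qA^{-1}KA .
$$
Thus $E$ is Hermitian and commutes with every $W(q^t)$. By irreducibility, $E$ is a real scalar. Subtracting the scalar $E/(1-q)$ from $D$, we may assume that
$$
AK=qKA,\qquad V:=\vartheta(A)-K\ \text{ is Hermitian}.
$$

Let $H(\mu)$ be the generalized left eigenspace of $A$ for $\mu$. Then $H(\mu)K\subseteq H(\mu/q)$. So $V$ is block triangular, with diagonal blocks $\vartheta(A)|_{H(\mu)}$. The minimal polynomial of $V$ has simple real roots and annihilates these blocks. Therefore $\vartheta(A)$ acts on $H(\mu)$ as the real scalar $\vartheta(\mu)$.

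**Step 4: $A$ is diagonalizable with real eigenvalues.** If $uA=\mu u$ and $vA=\nu v$, then (17) gives
$$
(\alpha\mu\bar\nu)^t\,(\mu-\bar\nu)\,uv^*\longrightarrow0. \tag{18}
$$
Suppose an eigenvalue $\mu$ is not real. Since $\vartheta(\mu)$ is real, $\alpha|\mu|^2=1$. This contradicts (18) with $v=u\neq0$.

Suppose next that $uA=\mu u$ and $vA=\mu v+u$, with $u\ne0$. Then $v\,\vartheta(A)=\vartheta(\mu)v+\vartheta'(\mu)u$. So $\vartheta'(\mu)=0$, that is, $\alpha\mu^2=1$. We have $u(A-A^*)u^*=0$ and $v(A-A^*)u^*=uu^*$. Hence
$$
\alpha^t\,vA^t(A-A^*)A^{*t}u^*=uu^*\qquad\text{for all }t,
$$
which contradicts (17).

**Step 5: the eigenvalues form a single string.** Suppose $\mu\ne\nu$ are eigenvalues with $\vartheta(\mu)=\vartheta(\nu)$. Then $\alpha\mu\nu=1$. By (16) and (18), respectively,
$$
\text{neither }\mu/q\text{ nor }\nu/q\text{ is an eigenvalue,}\qquad\text{and}\qquad H(\mu)\perp H(\nu). \tag{19}
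$$

For any eigenvalue $\mu$ and any $u\in H(\mu)$, define
$$
\hat u=\sum_{k\ge0}\frac{uK^k}{\prod_{s=1}^k\big(\vartheta(\mu q^{-s})-\vartheta(\mu)\big)} . \tag{20}
$$
The sum runs over those $k$ for which $\mu,\mu/q,\dots,\mu/q^k$ are all eigenvalues. The denominators are nonzero by (19), and a direct check gives $\hat uV=\vartheta(\mu)\hat u$.

Let $u\in H(\mu)$ and $v\in H(\nu)$ with $\mu\ne\nu$. Then $\hat u\perp\hat v$. If $\vartheta(\mu)\ne\vartheta(\nu)$, this holds because $V$ is Hermitian. Otherwise (19) gives $\hat u=u$, $\hat v=v$ and $u\perp v$.

Partition the eigenvalues into maximal strings $\mu,\mu q,\dots,\mu q^\ell$. The sum of the eigenspaces in one string is $A$-invariant, and it is spanned by the corresponding vectors $\hat u$. So different strings give mutually orthogonal $A$-invariant subspaces, and these split $W(q^t)=w_0(q^t)A^tA^{*t}$. By irreducibility there is only one string, say $\mu,\mu q,\dots,\mu q^\ell$.

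**Step 6: normalization.** Replace $(D,A,K,\alpha,\gamma)$ by $(\mu D,\,A/\mu,\,\mu K,\,\mu^2\alpha,\,\mu^2\gamma)$. This preserves $W$ and all the relations above. Now $A$ has eigenvalues $1,q,\dots,q^\ell$ and $\vartheta(q^j)=\theta_j$. By (16), $\alpha<q^{-1}$.

In each $H(q^j)$ choose a basis whose images under $u\mapsto\hat u$ are orthonormal. Let $C$ be the matrix whose rows are these basis vectors. Then $CAC^{-1}=\operatorname{diag}(q^jI_{N_j})$, and $CKC^{-1}$ is block subdiagonal. Rename the latter matrix $K$, and form $T$ and $S$ from it.

Comparing (20) with (5) shows that the orthonormal vectors $\hat u$ are the rows of $SC$. So $SC$ is unitary, and $CC^*=TT^*$. Therefore
$$
CW(q^t)C^*=w_0(q^t)\operatorname{diag}(q^{jt}I_{N_j})\,TT^*\operatorname{diag}(q^{jt}I_{N_j})=W_K(q^t).
$$
The matrices $CF_sC^{-1}$ are the coefficients of $D_K$ in (7). This proves existence.

**Step 7: uniqueness.** Suppose two weights of case (J), with scalar weights $w_0$ and $w_0'$, are equivalent. Taking determinants shows that $w_0(q^t)/w_0'(q^t)$ is a geometric sequence.

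By (7), $W_K(q^t)/w_0(q^t)$ has a nonzero limit as $t\to\infty$, and likewise for the other weight. So this geometric sequence is bounded above and away from zero. It starts at $1$, hence $w_0=w_0'$ and $(\alpha,\gamma)=(\alpha',\gamma')$. Theorem 5 now gives the statement about $K$. ∎
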